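\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\g}{\mathsf g}
\newcommand{\m}{\mathsf m}
\newcommand{\tA}{\widetilde A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}
\title{\bf Strong Unique Continuation for Stochastic Parabolic Equations with Critical Potentials and Noise of Optimal Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
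We prove strong unique continuation, at a single time, for stochastic parabolic equations and systems driven by a martingale. The potential and the noise coefficient may be random and belong to scale invariant Lebesgue spaces, and the noise may grow like $|y|^{1/4}|\nabla y|^{3/4}$. Counterexamples show that the exponent $3/4$ is optimal in every dimension. If the coefficients of the drift are deterministic, no condition on the noise is needed. The main tool is a Carleman estimate obtained from a bounded spectral multiplier.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}. 60H15, 35B60.

\medskip
\noindent{\bf Key Words}. strong unique continuation, stochastic parabolic equations, Carleman estimate, unbounded potentials, gradient noise.

\section{Introduction}

Let $T>0$, let $G\subset\R^n$ be a domain and put $Q=(0,T)\times G$. Let $A=(a^{jk})$ be a deterministic real symmetric matrix such that, for each $G'\Subset G$ and some $C=C(G')$,
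\begin{equation}\label{A}
A(t,x)\xi\cdot\xi\ge C^{-1}|\xi|^2,\qquad |A(t,x)-A(t',x')|\le C\big(|t-t'|^{1/3}+|x-x'|\big)
\end{equation}
on $[0,T]\times G'$. We work on a complete filtered probability space $(\Omega,\mathcal F,\F,\mathbb P)$, $\F=\{\mathcal F_t\}$, and write $B_r(x_0)$ for the ball of radius $r$ about $x_0$.

We study the equation
\begin{equation}\label{eq}
dy-\dv(A\nabla y)\,dt=f\,dt+dM\qquad\text{in }Q,
\end{equation}
where $y$ takes values in $\R^d$, the operator acts on each component, and $M$ is a martingale. The model case, with $d=1$ and a Brownian motion $W$, is
\begin{equation}\label{lin}
dy-\dv(A\nabla y)\,dt=(a\cdot\nabla y+by)\,dt+cy\,dW(t).
\end{equation}

\begin{definition}
Suppose that, for each $G'\Subset G$, $f$ is adapted and integrable on $\Omega\times(0,T)\times G'$, and $M$ is a square integrable $L^2(G')$-valued martingale with $M(0)=0$. An adapted process $y$ is a solution to \eqref{eq} if $y\in C([0,T];L^2(\Omega;L^2(G')))\cap L^2_\F(0,T;H^1(G'))$ for each such $G'$ and, for all $t\in[0,T]$ and $\eta\in C_0^\infty(G)$,
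\[
\int_G\big(y(t)-y(0)-M(t)\big)\eta\,dx=\int_0^t\!\!\int_G(-A\nabla y\cdot\nabla\eta+f\eta)\,dx\,dt',\qquad\mathbb P\text{-a.s.}
\]
We say that $M$ has intensity $\g$ if $\g\ge0$ is deterministic and $\E|M(t,x)|^2=\int_0^t\g(t',x)^2dt'$ for all $t$ and a.e.\ $x$.
\end{definition}

If $dM=g\,dW$, then $\g^2=\E|g|^2$. Integrals against infinitely many Brownian motions, or against compensated Poisson measures, also have an intensity.

The strong unique continuation property (SUCP) is well understood for deterministic parabolic equations; see \cite{Poon,EF,AV,EFV} for bounded lower order coefficients and \cite{E,EV} for unbounded potentials. Koch and Tataru \cite{KT} proved it under \eqref{A}, for $b$ small in $L^1_tL^\infty_x+L^\infty_tL^{n/2}_x$ and for $a\in L^{n+2}$ subject to a summability condition.

For \eqref{lin}, continuation from open sets was studied in \cite{Z,LY,LYZZ}. Liao and L\"u \cite{LL1} obtained the first SUCP result. For $A\in C^{1,2}$, bounded $a,b$ and $c\in L^\infty_\F(0,T;W^{1,\infty}_{loc}(G))$, they showed that $y\equiv0$ if
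\begin{equation}\label{line}
\E\int_0^T\!\!\int_{B_r(x_0)}|y|^2dx\,dt=O(r^N)\quad\text{as }r\to0,\text{ for every }N.
\end{equation}
They asked whether integrable coefficients can be allowed, as in \cite{E,KT}. In \cite{LL2} they proved that vanishing at one time suffices when $A=I$ and the coefficients are regular in $x$. We use the following form of that condition.

\begin{definition}
A solution vanishes to infinite order at $(t_0,x_0)$ if
\[
\liminf_{r\to0}\,r^{-N}\,\E\int_{B_r(x_0)}|y(t_0,x)|^2dx=0\quad\text{for every }N.
\]
\end{definition}

For $\vartheta>0$, let $\cL_\vartheta$ be the class of progressively measurable processes $h$ with the following property. There are $p\in[2,\infty)$ and $q\in[2,\infty]$ with
\[
\frac2p+\frac nq=\vartheta
\]
such that, for each $G'\Subset G$, we have $\|h(t)\|_{L^q(G')}\le\bar h(t)$ a.s.\ for a deterministic $\bar h\in L^p(0,T)$. For $\vartheta\le1$ this class contains $L^\infty_\F(0,T;L^q_{loc}(G))$ whenever $q>n/\vartheta$ and $q\ge2$. Our main result is the following.

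\begin{theorem}\label{th1}
Let $a\in\cL_{2/3}$, let $|b|^{1/2},c\in\cL_1$, and let $\kappa\ge0$. Let $y$ solve \eqref{eq}, where $M$ has intensity $\g$ and, almost everywhere,
\begin{align}
|f|&\le|a||\nabla y|+|b||y|,\label{hf}\\
\g^2&\le\E\big(|c|^2|y|^2\big)+\kappa\,\big(\E|y|^2\big)^{1/4}\big(\E|\nabla y|^2\big)^{3/4}.\label{hg}
\end{align}
If $y$ vanishes to infinite order at some $(t_0,x_0)\in(0,T]\times G$, then $y(t_0)=0$ in $G$, $\mathbb P$-a.s. If \eqref{line} holds for some $x_0\in G$, then $y\equiv0$ in $Q$, $\mathbb P$-a.s.
\end{theorem}

This contains the SUCP theorem of \cite{LL1} and the interior one of \cite{LL2}. The conditions on $b$ and $c$ are invariant under parabolic scaling. By H\"older's inequality, \eqref{hg} holds for $dM=g\,dW$ whenever $|g|\le|c||y|+C|y|^{1/4}|\nabla y|^{3/4}$, after $c$ is multiplied by a constant.

One would like to drop \eqref{hg} altogether. This is possible for a deterministic drift.

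\begin{theorem}\label{th2}
Let $f=a\cdot\nabla y+by$ with deterministic $a\in\cL_{2/3}$ and $|b|^{1/2}\in\cL_1$. Then the conclusions of Theorem \ref{th1} hold for every martingale $M$.
\end{theorem}

For a random drift it is impossible, and the exponent $3/4$ cannot be increased.

\begin{theorem}\label{th3}
Let $A=I$, $\theta\in(3/4,1]$ and $\epsilon>0$. In each of the following cases there are a domain $G\ni0$, a filtered probability space, and a solution to \eqref{eq} with $dM=g\,dW$, such that $y(t)\ne0$ for every $t$, while $|y(t,x)|\le C_N|x|^N$ for every $N$.

{\rm(i)} $n\ge1$, $d=8$, $|f|\le|y|$ and $|g|\le|y|^{1-\theta}|\nabla y|^\theta$.

{\rm(ii)} $n\ge9$, $d=1$, $f=a\cdot\nabla y$ with $|a|\le1$, and $g=\sigma\cdot\nabla y$ with $\sigma$ deterministic, continuous and $|\sigma|\le\epsilon$. Moreover $\E|g|^2\le(\E|y|^2)^{1-\theta}(\E|\nabla y|^2)^\theta$.

{\rm(iii)} $n\ge2$, $d=8$, $|f|\le|y|$ and $|g|\le|x|^{-1-\epsilon}|y|$.

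\noindent In {\rm(i)} and {\rm(ii)}, $y$ vanishes identically for $x_1\le0$.
\end{theorem}

\begin{remark}
For $n\ge2$, Theorem \ref{th1} allows $c\in L^\infty_tL^q_x$ for every $q>n$, and {\rm(iii)} excludes every $q<n$. For $|b|^{1/2}$, the class $\cL_1$ cannot be replaced by any $\cL_\vartheta$ with $\vartheta>1$. Indeed, with $\varrho=|x|^2+T-t$, the function $y=\exp(-\varrho^{-\epsilon})$ satisfies $|y_t-\Delta y|\le C\varrho^{-1-2\epsilon}y$ near $(T,0)$. The cases that remain open are listed in Section \ref{s6}.
\end{remark}

The Carleman estimates in \cite{TZ,LL1,LL2} are proved by multiplying the conjugated equation by $Sv$, where $S$ is the symmetric part of the conjugated operator and $v$ is the weighted solution. The It\^o correction then contains the gradient of the diffusion term. Liu \cite{Liu} removed this gradient from the global estimate of \cite{TZ} by duality. We multiply by $\arctan(S/K)v$ instead, for a suitable $K$. This multiplier is bounded, so only the intensity of the noise appears. It also gives control of the form of $|S|+K$, which satisfies a Gagliardo--Nirenberg inequality and replaces the $L^p$ Carleman estimates of the deterministic theory.

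Several ingredients have deterministic origins. The convexified Gaussian weight and its shift in time come from \cite{EF,EFV}. The use of the spectral gap and of spectral cluster bounds for the Hermite operator, and the regularity \eqref{A}, come from \cite{E,EV,KT,KT2}. Our multiplier is a smoothed form of the sign multiplier of Nirenberg and Treves \cite{NT}. In Theorem \ref{th3}, each wave is cut off where another one dominates, as in the examples of Pli\'s \cite{P} and Meshkov \cite{Me}.

Section \ref{s2} contains the weighted identity and the estimate for the multiplier, and Section \ref{s3} the Carleman estimate. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{s4}, and Theorem \ref{th3} in Section \ref{s5}.

\section{A weighted identity and a bounded multiplier}\label{s2}

After a translation and a linear change of $x$, we may assume that $(t_0,x_0)=(0,0)$, that $A(0,0)=I$, and that the equation holds on $[-T_0,0]\times B_{2r_0}$. In Sections \ref{s2}--\ref{s4}, $C$ and $c_0$ are positive constants that depend only on $n,d,r_0,\kappa$, the constant in \eqref{A} and the exponents $p,q$ of the coefficients. We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and the pairing of $L^2(\R^n)$.

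We use three parameters. The first, $\delta\le\min\{1/8,r_0/4\}$, is small in terms of the data just listed. The second, $\tau\ge2$, satisfies $2\tau-\frac18\in\mathbb N$ and $2s_1\le T_0$, where $s_1=\delta^4/\tau$. The third is $\varepsilon\in(0,s_1/2)$. For $t\in J=[t_1,0]$, where $t_1=\varepsilon-s_1$, put
\begin{gather*}
s=\varepsilon-t,\qquad\rho=s/s_1\in(0,1],\qquad R=(\tau s)^{1/4}=\delta\rho^{1/4},\\
\lambda=\tfrac14\tau\rho^{1/4},\qquad m=2\tau-4\lambda\in[\tau,2\tau],\qquad K=\sqrt{1+\lambda},\\
\ell(t,x)=\int_s^{s_1}m(s')\frac{ds'}{s'}-\frac{|x|^2}{8s}.
\end{gather*}
Then
\begin{equation}\label{par}
s\,\partial_tm=\lambda,\qquad s\,\partial_tK=-\frac{\lambda}{8K},\qquad R\tau=4\delta\lambda,\qquad1\le K\le\sqrt\tau,\qquad\sqrt s=R^2\tau^{-1/2}.
\end{equation}

\begin{lemma}\label{smooth}
There is a smooth symmetric matrix $\tA$ on $J\times\R^n$, equal to $I$ for $|x|\ge3R$, such that
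\[
|\tA-I|+s|\partial_t\tA|\le CR,\qquad|\nabla\tA|+\sqrt s\,|\nabla^2\tA|\le C,
\]
and $|\tA-A|\le CR\tau^{-1/2}$ for $|x|\le2R$.
\end{lemma}

\begin{proof}
Let $\varphi_1\in C_0^\infty(0,1)$ and $\varphi_2\in C_0^\infty(B_1)$ have integral one. With $\eta=s\tau^{-1/2}$, set
\[
\widehat A(t,x)=\iint A(t-\eta t',x-\sqrt s\,x')\varphi_1(t')\varphi_2(x')\,dt'dx',\qquad|x|\le3R.
\]
By \eqref{A}, $|\widehat A-A|\le C(\eta^{1/3}+\sqrt s)\le CR\tau^{-1/2}$, and hence $|\widehat A-I|\le CR$. Differentiating the kernels gives $s|\partial_t\widehat A|\le C(s\eta^{-2/3}+\sqrt s)\le CR$ and $|\nabla\widehat A|+\sqrt s|\nabla^2\widehat A|\le C$. Take $\tA=I+\chi_1(x/R)(\widehat A-I)$, where $\chi_1\in C_0^\infty(B_3)$ equals one on $B_2$.
\end{proof}

Put $X=\tA x$ and $U=(2|x|^2-\tA x\cdot x)/(16s)$, and define
\[
H=-s\dv(\tA\nabla)+U,\qquad S=H-m,\qquad\cT=-\tfrac12\big(X\cdot\nabla+\tfrac12\dv X\big).
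\]
Since $\nabla\ell=-x/(4s)$ and $\ell_t=m/s-|x|^2/(8s^2)$, we obtain for $v=e^\ell z$ the weighted identity
\begin{equation}\label{id}
e^\ell\big(dz-\dv(\tA\nabla z)\,dt\big)=dv+s^{-1}(S+\cT)v\,dt.
\end{equation}

The operator $H$ is a smooth, compactly supported perturbation of $H_0=-s\Delta+|x|^2/(16s)$, whose eigenvalues are $n/4+j/2$, $j\ge0$. It is self-adjoint with form domain $V=\{u\in H^1(\R^n):|x|u\in L^2\}$, and its resolvents preserve the Schwartz space. In the sense of forms,
\begin{equation}\label{comp}
(1-CR)H_0\le H\le(1+CR)H_0,\qquad CR\le\tfrac12.
\end{equation}
The operator $\cT:V\to V^*$ is bounded and skew-symmetric. For a family of operators $F=F(t)$, we write
\[
\cD F=s\,\partial_tF+\cT F-F\cT.
\]
Identities involving $\cD$ are computed on the Schwartz space. The resulting inequalities between quadratic forms extend to $V$ by continuity.

\begin{lemma}\label{comm}
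We have $\cD S=-\lambda+\cD H$ and $|\ip{(\cD H)u}u|\le CR\ip{Hu}u$. If $\lambda\le2^{-7}$, then $|S|\ge1/16$.
\end{lemma}

\begin{proof}
The first identity follows from \eqref{par}. By Lemma \ref{smooth},
\[
\ip{s(\partial_tH)u}u=\int\Big(-s|\nabla u|^2+\frac{|x|^2}{16s}u^2\Big)dx+O(R)\ip{H_0u}u.
\]
Integrating by parts, and summing over repeated indices, we find
\begin{align*}
\ip{(\cT H-H\cT)u}u&=\ip{Hu}{X\cdot\nabla u+\tfrac12u\dv X}\\
&=s\int\Big(\tilde a^{jk}X^l_{x_k}u_{x_j}u_{x_l}-\tfrac12(X\cdot\nabla\tilde a^{jk})u_{x_j}u_{x_k}+\tfrac12u\,\tA\nabla u\cdot\nabla\dv X\Big)dx\\
&\quad-\tfrac12\int(X\cdot\nabla U)u^2dx.
\end{align*}
Here $\nabla X=I+O(R)$, $X\cdot\nabla\tA=O(R)$, $|\nabla\dv X|\le CRs^{-1/2}$ and $X\cdot\nabla U=(2+O(R))|x|^2/(16s)$. Also $\sqrt s\|u\|\|\nabla u\|\le C\ip{H_0u}u$, because $H_0\ge n/4$. The leading terms of the two displays cancel, which gives the bound for $\cD H$.

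By \eqref{comp} and the min--max principle, each eigenvalue of $H$ below $4\tau$ is within $CR\tau\le C\delta\lambda$ of $\frac14\mathbb Z$. If $\lambda\le2^{-7}$, this distance is at most $1/32$, whereas $m=2\tau-4\lambda$ has distance at least $3/32$ from $\frac14\mathbb Z$. The last assertion follows.
\end{proof}

For $N>\tau$, define
\[
F_N=\arctan\frac SK-\arctan\frac SN=\int_K^N\frac{S}{S^2+k^2}\,dk,\qquad P_N=N(N+H)^{-1}.
\]
Both belong to $C^1(J;\cL(V^*,V))$. On $L^2$ we have $\|F_N\|\le\pi/2$ and $\|P_N\|\le1$.

\begin{lemma}\label{mult}
In the sense of forms on $V$,
\begin{align}
2SF_N-\cD F_N&\ge c_0(|S|+K)-2S\arctan(S/N)-\lambda/N,\label{FN}\\
2SP_N-\cD P_N&\ge-2|S|-K.\label{PN}
\end{align}
\end{lemma}

\begin{proof}
Write $(S-ik)^{-1}=Y_1+iY_2$, with $Y_1=S/(S^2+k^2)$ and $Y_2=k/(S^2+k^2)$. As $\cD$ is a derivation, $\cD(S-ik)^{-1}=-(S-ik)^{-1}(\cD S)(S-ik)^{-1}$. Taking real parts and integrating in $k$, we get
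\[
\cD F_N=\int_K^N\big(Y_2(\cD S)Y_2-Y_1(\cD S)Y_1\big)dk+\frac\lambda{8K}\,\frac S{S^2+K^2}.
\]
The last term is at most $\lambda/(16K)$. The part $-\lambda$ of $\cD S$ contributes
\[
-\lambda\int_K^N\frac{k^2-S^2}{(S^2+k^2)^2}\,dk=-\frac{\lambda K}{S^2+K^2}+\frac{\lambda N}{S^2+N^2}.
\]
By Lemma \ref{comm} and $H\le|S|+2\tau$, the part $\cD H$ contributes at most
\[
CR\,H\int_K^\infty\frac{dk}{S^2+k^2}\le\frac{CR\,H}{|S|+K}\le\frac{CR\tau}K\le C\delta\frac\lambda K.
\]
Since $\lambda\le K^2$ and $\sigma^2/(1+\sigma^2)\le\sigma\arctan\sigma$ for real $\sigma$,
\[
\frac{\lambda K}{S^2+K^2}\ge\frac\lambda K-S\arctan\frac SK.
\]
For small $\delta$ these bounds yield
\[
2SF_N-\cD F_N\ge S\arctan\frac SK+\frac\lambda{2K}-2S\arctan\frac SN-\frac\lambda N.
\]
If $\lambda\ge2^{-7}$, then $\lambda/K\ge K/129$. Otherwise $|S|\ge K/32$ by Lemma \ref{comm}. In both cases the first two terms on the right add up to at least $c_0(|S|+K)$. This proves \eqref{FN}.

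Finally, $\cD P_N=-N(N+H)^{-1}(\cD H)(N+H)^{-1}\le CR\,NH(N+H)^{-2}\le1\le K$, which gives \eqref{PN}.
\end{proof}

\section{Carleman estimate for stochastic parabolic equations}\label{s3}

For $u\in V$ we introduce the time dependent norms
\[
\|u\|_*^2=s^{-1}\ip{(|S|+K)u}u,\qquad\|u\|_1^2=s^{-1}\ip{H_0u}u=\|\nabla u\|^2+\|u\nabla\ell\|^2.
\]
Put $\Lambda=\tau/K$, so that $1\le\Lambda\le1/s$. We have $H_0\le2(|S|+2\tau)$ and $s\Lambda^3/K\le R^4\tau^2/\lambda^2\le16\delta^4$. Therefore
\begin{equation}\label{norms}
\|u\|_1\le2\Lambda^{1/2}\|u\|_*,\qquad\|u\|\le4\delta^2\Lambda^{-3/2}\|u\|_*,\qquad R\tau^{-1/2}\Lambda\le2\delta,
\end{equation}
where the last inequality uses $K\ge\sqrt\lambda$. The powers of $\Lambda$ cancel in the product $\|u\|^{1/4}\|u\|_1^{3/4}$. This is where the exponent $3/4$ comes from.

\begin{lemma}\label{carl}
Let $v\in C(J;L^2(\Omega;L^2(\R^n)))\cap L^2_\F(J;V)$ be an adapted solution of
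\[
dv+s^{-1}(S+\cT)v\,dt=\Phi\,dt+d\widetilde M,
\]
where $\Phi\in L^1(J;L^2(\Omega;V^*))$ and $\widetilde M$ is an $L^2(\R^n)$-valued martingale with intensity $\tilde\g\in L^2(J\times\R^n)$. Let $\Psi$ be a process such that
\begin{equation}\label{adm}
|\ip\Phi u|\le\Psi\quad\text{for all }u\in V\text{ with }\|u\|\le\|v\|\text{ and }\|u\|_*\le\|v\|_*.
\end{equation}
Then
\begin{equation}\label{C}
\sup_J\E\|v\|^2+\E\int_J\|v\|_*^2dt\le C\Big[\E\|v(t_1)\|^2+\E\|v(0)\|^2+\int_J\big(\E\Psi+\|\tilde\g\|^2\big)dt\Big].
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1.} Let $F$ be $F_N$ or $P_N$. We claim that, for $t\in J$,
\begin{equation}\label{ito}
\E\ip{Fv}v\Big|_{t_1}^t+\E\int_{t_1}^t\frac1s\ip{(2SF-\cD F)v}v\,dt'\le\int_J\big(4\,\E\Psi+2\|\tilde\g\|^2\big)dt'.
\end{equation}
Put $\Xi=\Phi-s^{-1}(S+\cT)v\in L^1(J;L^2(\Omega;V^*))$. On an interval $[t',t'']$ of a partition of $[t_1,t]$, the increment of $v$ is $\Delta v=\int_{t'}^{t''}\Xi+\Delta\widetilde M$. The increment of $\ip{Fv}v$ is
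\[
\ip{(\Delta F)v(t'')}{v(t'')}+2\ip{F(t')v(t')}{\Delta v}+\ip{F(t')\Delta v}{\Delta v}.
\]
We have $\E\ip{F(t')v(t')}{\Delta\widetilde M}=0$ and $\E\ip{F(t')\Delta\widetilde M}{\Delta\widetilde M}\le2\int_{t'}^{t''}\|\tilde\g\|^2$. The other parts of the last term contain a factor $\int_{t'}^{t''}\Xi$. Since $F:V^*\to V$ is bounded and $\widetilde M$ is continuous in mean square, the sum of their expectations tends to zero with the mesh. In the limit,
\[
\E\ip{Fv}v\Big|_{t_1}^t\le\E\int_{t_1}^t\big(\ip{(\partial_tF)v}v+2\ip\Xi{Fv}\big)dt'+2\int_J\|\tilde\g\|^2dt'.
\]
Now $-2\ip{\cT v}{Fv}=\ip{(\cT F-F\cT)v}v$. As $F$ is a function of $S$ bounded by $2$, \eqref{adm} applies to $u=Fv/2$. This proves \eqref{ito}.

{\bf Step 2.} Take $F=F_N$ and $t=0$, and use \eqref{FN}. The function $\sigma\arctan(\sigma/N)$ is bounded by $2|\sigma|$ and tends to zero as $N\to\infty$. By dominated convergence, $\E\int_J\|v\|_*^2dt$ is bounded by the right side of \eqref{C}.

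{\bf Step 3.} Take $F=P_N$, use \eqref{PN} and let $N\to\infty$. This gives
\[
\E\|v(t)\|^2\le\E\|v(t_1)\|^2+\int_J\big(2\,\E\|v\|_*^2+4\,\E\Psi+2\|\tilde\g\|^2\big)dt'.
\]
Together with Step 2, we obtain \eqref{C}.
\end{proof}

The next lemma is the Gagliardo--Nirenberg inequality, with $\|u\|_*$ in place of $\|\nabla u\|$.

\begin{lemma}\label{GN}
Let $q\in[2,\infty]$ and $q>n$. For $h\in L^q(\R^n)$ and $u\in V$,
\[
\|hu\|\le C\|h\|_{L^q}\|u\|^{1-n/q}\|u\|_*^{n/q}.
\]
\end{lemma}

\begin{proof}
The case $q=\infty$ is trivial. Let $\theta=n/q\in(0,1)$ and $1/r=1/2-1/q$. We pass to the variable $\xi=x/\sqrt s$, in which
\[
H=-\dv(\tA\nabla)+\tfrac1{16}(2I-\tA)\xi\cdot\xi,\qquad|\nabla\tA|\le C\sqrt s.
\]
By H\"older's inequality and scaling, it suffices to show in this variable that
\begin{equation}\label{GN1}
\|u\|_{L^r}\le C\|u\|^{1-\theta}\,\mathsf n^\theta,\qquad\mathsf n^2=\ip{(|S|+K)u}u.
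\end{equation}

{\bf Step 1.} Let $A_*$ be one of the values of $\tA$, and let
\[
L=-\dv(A_*\nabla)+\tfrac1{16}(2I-A_*)\xi\cdot\xi-m.
\]
After a rotation, $L+m$ is a sum of oscillators $-\alpha\partial_i^2+(2-\alpha)\xi_i^2/16$ with $\alpha\in[\frac12,\frac32]$. Mehler's formula gives $\|e^{i\sigma L}\|_{L^1\to L^\infty}\le C|\sigma|^{-n/2}$ for $|\sigma|\le1$. By interpolation, $\|e^{i\sigma L}\|_{L^{r'}\to L^r}\le C|\sigma|^{-\theta}$. Let $k\ge1$ and $\mathcal K=\int_0^{1/k}\phi(\sigma)e^{i\sigma L}d\sigma$, where $|\phi|\le1$. Then
\[
\|\mathcal K\|_{L^2\to L^r}^2=\|\mathcal K\mathcal K^*\|_{L^{r'}\to L^r}\le C\int_0^{1/k}\!\!\int_0^{1/k}|\sigma-\sigma'|^{-\theta}d\sigma\,d\sigma'\le Ck^{\theta-2}.
\]
For $w$ in the domain of $L$ we have $w=\int_0^{1/k}e^{i\sigma L}\big(kw-i(1-k\sigma)Lw\big)d\sigma$. Hence
\begin{equation}\label{frozen}
\|w\|_{L^r}\le Ck^{\theta/2-1}\big(k\|w\|+\|Lw\|\big).
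\end{equation}

{\bf Step 2.} Recall that $\|\nabla^2u\|+\||\xi|^2u\|+\|\nabla u\|\le C\|H_0u\|$. It follows that $\|(H-H_0)u\|\le CR\|H_0u\|$. For $u$ in the domain of $H$, we deduce
\[
\|\nabla^2u\|+\||\xi|^2u\|\le C(\|Su\|+\tau\|u\|),\qquad\|\nabla u\|\le C\tau^{-1/2}(\|Su\|+\tau\|u\|).
\]
The second bound uses $\|\nabla u\|^2\le2\ip{Hu}u$.

Let $\{\chi_j\}$ be a smooth partition of unity with bounded overlap, adapted to cubes of side $D=\sqrt\tau/K\ge1$. Let $L_j$ be the operator of Step 1 with $\tA$ frozen at the center of the $j$-th cube. By \eqref{par}, $D\sqrt s=R^2/K\le K/\tau$. Thus $L_j(\chi_ju)-\chi_jSu$ is supported in $\operatorname{supp}\chi_j$, and its modulus is at most
\[
C\Big[\frac K\tau\big(|\nabla^2u|+|\xi|^2|u|\big)+\frac K{\sqrt\tau}|\nabla u|+|u|\Big].
\]
Consequently $\sum_j\|L_j(\chi_ju)\|^2\le C(\|Su\|+K\|u\|)^2$. Since $r\ge2$, we have $\|u\|_{L^r}^2\le C\sum_j\|\chi_ju\|_{L^r}^2$, and \eqref{frozen} yields
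\begin{equation}\label{cluster}
\|u\|_{L^r}\le Ck^{\theta/2-1}\big(k\|u\|+\|Su\|\big)\qquad\text{for }k\ge K.
\end{equation}

{\bf Step 3.} Let $k_i=2^iK$. Write $u=\sum_{i\ge0}u_i$, where $u_0$ is the spectral projection of $u$ on $\{|S|\le K\}$ and $u_i$, $i\ge1$, is the projection on $\{k_{i-1}<|S|\le k_i\}$. By \eqref{cluster},
\[
\|u\|_{L^r}\le C\sum_ik_i^{\theta/2}\|u_i\|\le C\sum_ik_i^{\theta/2}\min\{\|u\|,k_i^{-1/2}\mathsf n\}.
\]
Splitting the sum at $k_i=\mathsf n^2/\|u\|^2$ gives \eqref{GN1}.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}\label{s4}

\begin{proof}[Proof of Theorem \ref{th1}]
We keep the normalization of Section \ref{s2}. Let $h_1=|a|$, $h_2=|b|^{1/2}$ and $h_3=|c|$, restricted to $B_{r_0}$. Let $(p_i,q_i)$ be their exponents and $\bar h_i$ their majorants. Put
\[
\Gamma=\sum_{i=1}^3\bar h_i^{\,p_i}\in L^1(-T_0,0),\qquad\mathcal N=\sup_{[-T_0,0]}\E\|y\|_{L^2(B_{r_0})}^2+\E\int_{-T_0}^0\|y\|_{H^1(B_{r_0})}^2dt.
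\]

{\bf Step 1.} Let $\chi=\chi_0(x/R)$, where $\chi_0\in C_0^\infty(B_2;[0,1])$ equals one on $B_1$. Set $z=\chi y$ and $v=e^\ell z$. By \eqref{id}, $v$ solves the equation of Lemma \ref{carl} with $d\widetilde M=e^\ell\chi\,dM$, $\tilde\g=e^\ell\chi\g$ and
\[
\Phi=e^\ell\Big[\chi f+\chi_ty-A\nabla\chi\cdot\nabla y+\dv\big((A-\tA)\nabla z-yA\nabla\chi\big)\Big].
\]
By \eqref{hf} and the usual Gagliardo--Nirenberg inequality, $\|e^\ell\chi f\|_{V^*}$ is at most a multiple of
\[
\bar h_1\|y\|_{H^1(B_{r_0})}+\bar h_2^2\|y\|_{L^2(B_{r_0})}^{2/p_2}\|y\|_{H^1(B_{r_0})}^{1-2/p_2}.
\]
Hence $\Phi\in L^1(J;L^2(\Omega;V^*))$. The estimates below show that $\tilde\g\in L^2(J\times\R^n)$.

On the annulus $R\le|x|\le2R$ we have
\[
\ell\le2\tau\log\frac1\rho-\frac{R^2}{8s}\le\Big(4\delta^2-\frac18\Big)\sqrt{\frac\tau s}\le-\frac1{16\sqrt s}.
\]
Since $|\chi_t|+|\nabla\chi|\le C/s$, it follows that
\begin{equation}\label{cut}
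e^\ell\big(|\chi_t|+|\nabla\chi|\big)\le Cs.
\end{equation}
Put $\m^2=\|v\|_*^2+\|y\|_{H^1(B_{r_0})}^2$. By \eqref{norms} and \eqref{cut},
\begin{equation}\label{grad}
\|e^\ell\nabla z\|+\|e^\ell\chi\nabla y\|\le C\Lambda^{1/2}\m.
\end{equation}

{\bf Step 2.} Let $\|u\|\le\|v\|$ and $\|u\|_*\le\|v\|_*$. For a vector field $Y$, we have $|\ip{e^\ell\dv Y}u|\le2\|e^\ell Y\|\|u\|_1$. By Lemma \ref{smooth} and \eqref{norms}--\eqref{grad}, the terms of $\ip\Phi u$ that do not contain $f$ are bounded by
\[
C\big(R\tau^{-1/2}\Lambda+s\Lambda^{1/2}\big)\m^2\le C\delta\m^2.
\]
By \eqref{hf}, the remaining term is at most $\|e^\ell\chi\nabla y\|\|h_1u\|+\|h_2v\|\|h_2u\|$. We apply Lemma \ref{GN}. Note that $1-n/q_1=1/3+2/p_1$, and that $\|v\|^{1/3}\le C\delta^{2/3}\Lambda^{-1/2}\m^{1/3}$ by \eqref{norms}. With Young's inequality, this gives
\[
\|e^\ell\chi\nabla y\|\|h_1u\|\le C\delta^{2/3}\bar h_1\|v\|^{2/p_1}\m^{2-2/p_1}\le C\delta^{2/3}\big(\m^2+\Gamma\|v\|^2\big).
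\]
For $i=2,3$ we have $1-n/q_i=2/p_i$, so
\begin{equation}\label{pot}
\|h_iu\|^2\le C\bar h_i^2\|v\|^{4/p_i}\m^{2-4/p_i}\le\delta\m^2+C_\delta\Gamma\|v\|^2,
\end{equation}
where $C_\delta$ depends also on $\delta$. This applies in particular to $u=v$. Thus \eqref{adm} holds with
\[
\Psi=C\delta^{2/3}\m^2+C_\delta\Gamma\|v\|^2.
\]
For the noise, we use \eqref{hg} and H\"older's inequality in $x$, and then \eqref{norms}, \eqref{grad} and \eqref{pot}:
\begin{align*}
\|\tilde\g\|^2&\le\E\|h_3v\|^2+\kappa\big(\E\|v\|^2\big)^{1/4}\big(\E\|e^\ell\chi\nabla y\|^2\big)^{3/4}\\
&\le\delta\,\E\m^2+C_\delta\Gamma\,\E\|v\|^2+C(\delta^4\Lambda^{-3})^{1/4}\Lambda^{3/4}\,\E\m^2\le\E\Psi,
\end{align*}
after increasing the constants in $\Psi$.

{\bf Step 3.} We insert these bounds in \eqref{C}. First fix $\delta$ so small that the term with $\|v\|_*^2$ is absorbed. Then take $\tau$ so large that $\int_{-s_1}^0\Gamma\,dt$ is small enough to absorb the term with $\Gamma\|v\|^2$. Since $\ell\le0$ at $t=t_1$, we obtain
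\[
\sup_J\E\|v\|^2\le C\big(\mathcal N+\E\|v(0)\|^2\big)
\]
for all large admissible $\tau$ and all $\varepsilon\in(0,s_1/2)$.

At $t=0$, $v$ is supported in $B_r$ with $r=2\delta(\varepsilon/s_1)^{1/4}$, and $e^{2\ell}\le(\varepsilon/s_1)^{-4\tau}\le r^{-16\tau}$. When $s=s_1/2$ and $|x|\le r_*:=\delta^2/2$, we have $\chi=1$ and $\ell\ge\tau\log2-\tau/16\ge\tau/2$. Therefore
\[
\E\|y(\varepsilon-s_1/2)\|_{L^2(B_{r_*})}^2\le Ce^{-\tau}\Big(\mathcal N+r^{-16\tau}\,\E\|y(0)\|_{L^2(B_r)}^2\Big).
\]
For fixed $\tau$, the hypothesis provides a sequence $\varepsilon\to0$ along which the last term tends to zero. By continuity in mean square, $\E\|y(-s_1/2)\|_{L^2(B_{r_*})}^2\le Ce^{-\tau}\mathcal N$. Now let $\tau\to\infty$. Then $s_1\to0$, and we conclude that $y(0)=0$ in $B_{r_*}$.

{\bf Step 4.} In the original coordinates, $y(t_0)$ vanishes in a ball about $x_0$ whose radius is bounded below when $x_0$ ranges over a compact subset of $G$. So the open set of points near which $y(t_0)=0$ a.s.\ is also closed in $G$. Hence it equals $G$.

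If \eqref{line} holds, Fatou's lemma shows that $y$ vanishes to infinite order at $(t,x_0)$ for a.e.\ $t$. Then $y(t)=0$ for a.e.\ $t$, and for all $t$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Suppose that $y$ vanishes to infinite order at $(t_0,x_0)$. Let $0<t'<t_0$, and let $\zeta$ be bounded and $\mathcal F_{t'}$-measurable. Since $A,a,b$ are deterministic, $u(t)=\E[\zeta y(t)]$ solves
\[
u_t-\dv(A\nabla u)=a\cdot\nabla u+bu\qquad\text{in }(t',T)\times G.
\]
By the Cauchy--Schwarz inequality, $u$ vanishes to infinite order at $(t_0,x_0)$. Theorem \ref{th1} with $M=0$ gives $u(t_0)=0$. Thus $\E[y(t_0)\,|\,\mathcal F_{t'}]=0$. For $G'\Subset G$ we get
\[
\E\|y(t_0)\|_{L^2(G')}^2=\E\int_{G'}y(t_0)\cdot\big(y(t_0)-y(t')\big)dx\to0\qquad\text{as }t'\uparrow t_0.
\]
The assertion under \eqref{line} follows as in Step 4 above.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{s5}

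The notation of this section is independent of Sections \ref{s2}--\ref{s4}. We add up Gaussian wave packets whose phases are driven by $W$. The It\^o correction makes the modulus of each packet a bump in time as well as in space.

\medskip
{\bf Step 1.} Fix $\alpha>0$ and $0<\eta<\alpha/4$. Starting from a small $r_0>0$, define $r_k\downarrow0$ by $r_{k+1}=r_k-L_k$, where
\begin{gather*}
L_k=r_k^{1+\alpha/2-\eta},\qquad\mu_k=\alpha r_k^{-1-\alpha},\qquad\beta_k=r_k^{-2-\alpha-\eta},\\
\Lambda_k=\beta_kL_k^2=r_k^{-3\eta},\qquad T_k=\frac{L_k}{2\mu_k},\qquad\nu_k^2=\mu_k^2+20\beta_k\mu_kL_k.
\end{gather*}
We often omit the index $k$. The symbol $o(\cdot)$ refers to $r_k\to0$, so $o(1)$ is uniformly small when $r_0$ is small. We have
\[
L=o(r_k),\qquad\beta L=o(\mu),\qquad L^2r_k^{-2-\alpha}+|\log r_k|=o(\Lambda),\qquad\Lambda=o(r_k^{-\alpha}).
\]
The ratios of consecutive $L_k$, and of consecutive $\Lambda_k$, are $1+o(1)$.

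Let $\xi=\nu$ in cases (i) and (iii), and $\xi=0$ in case (ii). Put $\zeta=\mu+i\xi$. For $k\ge0$ and $j\in\mathbb Z$, set
\[
r'=r-r_k,\qquad t'=t-jT_k/4,\qquad X=r'/L,\qquad Z=t'/T_k+X/2,\qquad D=1+4\beta t'.
\]
On the rectangle $|X|\le1$, $|t'|\le T_k$ we have $D=1+o(1)$, and
\[
p=D^{-1/2}\exp\big(\zeta r'+\zeta^2t'-\beta(r'+2\zeta t')^2/D\big)
\]
solves $p_t=p_{rr}$. Define $\psi$ and $\gamma\ge0$ for $|t'|\le T_k$ by
\begin{gather*}
\psi=-r_k^{-\alpha}+(\xi^2-\mu^2)t'-4\beta(\xi^2+\mu^2)t'^2,\\
\tfrac12\gamma^2=\psi_t+\nu^2-\xi^2=20\beta\mu L-8\beta(\xi^2+\mu^2)t',
\end{gather*}
and let $\gamma=0$ for $|t'|>T_k$. Since $\xi^2\le2\mu^2$, the last expression lies between $8\beta\mu L$ and $32\beta\mu L$. Thus $\gamma$ is smooth on the rectangle, and
\begin{equation}\label{gam}
\gamma\le Cr_k^{-1-3\alpha/4-\eta}.
\end{equation}
The packet with index $(k,j)$ is $w=p\exp\big(\psi+i\int_0^t\gamma\,dW\big)$. On the rectangle, It\^o's formula gives
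\begin{equation}\label{weq}
dw=\big(w_{rr}-(\nu^2-\xi^2)w\big)dt+i\gamma w\,dW.
\end{equation}
Moreover, $w_r=(\zeta+o(\mu))w$. The modulus of $w$ is deterministic, and
\begin{align}
\log|w|&=-r_k^{-\alpha}+\mu r'-\beta(r'+2\mu t')^2-4\beta\mu^2t'^2+o(\Lambda)\notag\\
&=-r^{-\alpha}-\Lambda\big(\tfrac12X^2+2Z^2+o(1)\big).\label{mod}
\end{align}

{\bf Step 2.} Let $\chi_0\in C_0^\infty((-\frac34,\frac34);[0,1])$ equal one on $[-\frac23,\frac23]$. We cut off the packet with $\chi=\chi_0(X)\chi_0(4Z)$. Divide the indices into four classes $\iota=1,\dots,4$ by the parities of $k$ and $j$. Within one class, the sets $\{|X|\le\frac9{10},\ |4Z|\le\frac9{10}\}$ are disjoint, and each lies in its rectangle.

For $0<r<r_0$, let $\cW(t,r)$ be the largest $|w|$ among the packets with $(t,r)\in\operatorname{supp}\chi$. Every such point satisfies $|X|\le\frac12+o(1)$ and $|4Z|\le\frac12$ for some packet. Hence $\cW>0$. We claim that
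\begin{equation}\label{dom}
|w|\le e^{-\Lambda/30}\,\cW\quad\text{at points of }\operatorname{supp}\chi\text{ with }|X|\ge\tfrac23\text{ or }|4Z|\ge\tfrac23.
\end{equation}
If $|X|\ge\frac23$, then $\frac12X^2+2Z^2\ge\frac29$, while for the packet just mentioned this quantity is at most $\frac5{32}+o(1)$. If $|X|<\frac23$ and $\frac23\le|4Z|\le\frac34$, then one of the packets $(k,j\pm1)$ has $|4Z|\le\frac13$. For that packet the quantity is smaller by at least $\frac1{24}$. In both cases \eqref{dom} follows from \eqref{mod}.

In particular, $\cW$ is attained by a packet whose cutoff equals one near the point. The product $\chi w$ solves \eqref{weq} with the additional drift $(\chi_t-\chi_{rr})w-2\chi_rw_r$. By \eqref{dom},
\begin{equation}\label{err}
|(\chi_t-\chi_{rr})w-2\chi_rw_r|\le r^{-C}e^{-\Lambda/30}\,\cW=o(1)\,\cW.
\end{equation}
By \eqref{mod}, $\chi w$, its first two derivatives in $r$, the additional drift and $\gamma\chi w$ are all bounded by $\exp(-r^{-\alpha}/2)$. So the sums below, extended by zero for $r\le0$, converge uniformly together with their gradients and with the corresponding $f$ and $g$. They are therefore solutions to \eqref{eq} across $r=0$, and they are $O(r^N)$ for every $N$.

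\medskip
{\bf Step 3.} We prove (i). Take $\eta=1$, and $\alpha>4$ so large that $2+3\alpha/4<\theta(1+\alpha)$. On $G=(-r_0,r_0)\times(-1,1)^{n-1}$, with $r=x_1$, let
\[
y=(y_1,\dots,y_4)\in\mathbb C^4=\R^8,\qquad y_\iota=\sum_{(k,j)\in\iota}\chi w.
\]
For $r>0$ we have $\cW\le|y|\le2\cW$ and $|\nabla y|\ge\frac\mu2\cW$. Since $\xi=\nu$, \eqref{weq} and \eqref{err} give $|f|\le|y|$. By \eqref{gam} and the choice of $\alpha$,
\[
|g|\le Cr^{-2-3\alpha/4}\,\cW\le|y|^{1-\theta}|\nabla y|^\theta
\]
when $r_0$ is small.

\medskip
{\bf Step 4.} We prove (ii), with the same $\alpha,\eta$ and $G$. Denote eight of the variables $x_2,\dots,x_n$ by $x'_\iota,x''_\iota$, $\iota=1,\dots,4$. Let $\phi_1,\dots,\phi_4$ be $\mathcal F_0$-measurable, independent and uniformly distributed on $[0,2\pi]$. Put
\[
y=\operatorname{Re}\sum_{\iota=1}^4\sum_{(k,j)\in\iota}\chi w\,\mathsf E,\qquad\mathsf E=\exp\Big(x''_\iota+i\sqrt{\nu_k^2+1}\,x'_\iota+i\phi_\iota\Big).
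\]
Since $\Delta\mathsf E=-\nu^2\mathsf E$ and $\xi=0$, \eqref{weq} becomes
\[
d(w\mathsf E)=\Delta(w\mathsf E)\,dt+\frac\gamma{\sqrt{\nu^2+1}}\,\partial_{x'_\iota}(w\mathsf E)\,dW.
\]
Let $\tilde\chi=\tilde\chi_0(X)\tilde\chi_0(4Z)$, where $\tilde\chi_0\in C_0^\infty((-\frac9{10},\frac9{10});[0,1])$ equals one on $[-\frac34,\frac34]$. Let $\sigma$ have $x'_\iota$-component $\sum_{(k,j)\in\iota}\tilde\chi\gamma/\sqrt{\nu^2+1}$, and all other components zero. Only the class $\iota$ depends on $x'_\iota$, so $g=\sigma\cdot\nabla y$. By \eqref{gam}, $|\sigma|\le C\max\{r,0\}^{\alpha/4-1}$. Thus $\sigma$ is continuous, and $|\sigma|\le\epsilon$ for small $r_0$.

If $\cW$ is attained in the class $\iota$, then
\[
|\partial_{x''_\iota}y|^2+(\nu^2+1)^{-1}|\partial_{x'_\iota}y|^2=e^{2x''_\iota}\cW^2.
\]
Hence $|\nabla y|\ge\cW/e$, and \eqref{err} gives $|f|\le|\nabla y|$. We take $a=f\nabla y/|\nabla y|^2$ for $r>0$, and $a=0$ otherwise. Averaging over the $\phi_\iota$ yields $\E|y|^2\ge\cW^2/C$ and $\E|\nabla y|^2\ge\mu^2\cW^2/C$, while $|g|\le Cr^{-2-3\alpha/4}\cW$. The bound on $\E|g|^2$ follows as in Step 3.

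\medskip
{\bf Step 5.} We prove (iii). Take $\alpha<\epsilon$, $\eta=\alpha/8$, $G=B_{r_0}$ and $r=|x|$. Put
\[
t_*=\frac D{4\beta},\qquad\varrho=r_k+\frac\zeta{2\beta},\qquad z=\frac{r\varrho}{2t_*}=\frac{r(2\beta r_k+\zeta)}D.
\]
Then $p$ is a constant multiple of $t_*^{-1/2}e^{-(r-\varrho)^2/(4t_*)}$. We replace it by
\[
p_n=p\,r^{-(n-1)/2}\,\mathcal I(z),\qquad\mathcal I(z)=\sqrt{2\pi z}\,e^{-z}I_{n/2-1}(z),
\]
where $I_{n/2-1}$ is the modified Bessel function. This is a constant multiple of
\[
t_*^{-1}r^{1-n/2}e^{-(r^2+\varrho^2)/(4t_*)}I_{n/2-1}\big(r\varrho/(2t_*)\big).
\]
For $\varrho>0$ this is the radial heat kernel of $\R^n$. By analyticity in $\varrho$, it also solves the heat equation for our complex $\varrho$.

On the rectangle, $0\le\arg z\le\pi/3$ and $|z|\ge r\mu/2\to\infty$. The asymptotic expansion of $I_{n/2-1}$ shows that $\mathcal I=1+o(1)$ there, with bounded derivatives. Since $|\log r|=o(\Lambda)$, \eqref{mod} and \eqref{dom} remain true, and $|w_r|+|w_{rr}|\le r^{-C}|w|$. The additional drift now contains also $-(n-1)r^{-1}\chi_rw$, and it still obeys the bound in \eqref{err}. Define $y$ as in Step 3. Then $|f|\le|y|$, and \eqref{gam} gives $|g|\le Cr^{-1-7\alpha/8}|y|\le|x|^{-1-\epsilon}|y|$ for small $r_0$. \qed

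\section{Further comments}\label{s6}

We close with the questions that our arguments leave open.

\begin{itemize}
\item {\bf The endpoint.} Theorem \ref{th1} does not cover small $b\in L^\infty_tL^{n/2}_x$ or small $c\in L^\infty_tL^n_x$. For $q=n$, the sum in Step 3 of Lemma \ref{GN} is no longer geometric. The proof of Theorem \ref{th2} works with any deterministic SUCP theorem. Thus, for a deterministic drift and an arbitrary martingale, the classes of \cite{KT} are available.

\item {\bf The first order coefficient.} Scaling suggests $a\in\cL_1$, and we reach only $\cL_{2/3}$. In \cite{KT}, the critical space $L^{n+2}$ is treated by Wolff's method \cite{W}, in which the weight depends on the solution. It is not clear how to choose such a weight in an adapted way.

\item {\bf Scalar equations in low dimensions.} Our counterexamples cover systems in every dimension, but real scalar equations only for $n\ge9$. We do not know whether a real scalar example as in Theorem \ref{th3}(ii) exists for $n\le8$.
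\end{itemize}

\begin{thebibliography}{99}
\bibitem{AV} G. Alessandrini and S. Vessella, Remark on the strong unique continuation property for parabolic operators, {\it Proc. Amer. Math. Soc.} {\bf 132} (2004), 499--501.
\bibitem{E} L. Escauriaza, Carleman inequalities and the heat operator, {\it Duke Math. J.} {\bf 104} (2000), 113--127.
\bibitem{EF} L. Escauriaza and F. J. Fern\'andez, Unique continuation for parabolic operators, {\it Ark. Mat.} {\bf 41} (2003), 35--60.
\bibitem{EFV} L. Escauriaza, F. J. Fern\'andez and S. Vessella, Doubling properties of caloric functions, {\it Appl. Anal.} {\bf 85} (2006), 205--223.
\bibitem{EV} L. Escauriaza and L. Vega, Carleman inequalities and the heat operator II, {\it Indiana Univ. Math. J.} {\bf 50} (2001), 1149--1169.
\bibitem{KT2} H. Koch and D. Tataru, $L^p$ eigenfunction bounds for the Hermite operator, {\it Duke Math. J.} {\bf 128} (2005), 369--392.
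\bibitem{KT} H. Koch and D. Tataru, Carleman estimates and unique continuation for second order parabolic equations with nonsmooth coefficients, {\it Comm. Partial Differential Equations} {\bf 34} (2009), 305--366.
\bibitem{LL1} Z. Liao and Q. L\"u, Strong unique continuation property for stochastic parabolic equations, arXiv:1701.02136.
\bibitem{LL2} Z. Liao and Q. L\"u, Stability estimate for an inverse stochastic parabolic problem of determining unknown time-varying boundary, arXiv:2309.11423.
\bibitem{Liu} X. Liu, Global Carleman estimate for stochastic parabolic equations, and its application, {\it ESAIM Control Optim. Calc. Var.} {\bf 20} (2014), 823--839.
\bibitem{LYZZ} Y. Liu, D. Yang, X. Zeng and C. Zhang, Quantitative uniqueness estimates for stochastic parabolic equations on the whole Euclidean space, arXiv:2402.12703.
\bibitem{LY} Q. L\"u and Z. Yin, Unique continuation for stochastic heat equations, {\it ESAIM Control Optim. Calc. Var.} {\bf 21} (2015), 378--398.
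\bibitem{Me} V. Z. Meshkov, On the possible rate of decay at infinity of solutions of second order partial differential equations, {\it Math. USSR Sb.} {\bf 72} (1992), 343--361.
\bibitem{NT} L. Nirenberg and F. Treves, On local solvability of linear partial differential equations. II. Sufficient conditions, {\it Comm. Pure Appl. Math.} {\bf 23} (1970), 459--509.
\bibitem{P} A. Pli\'s, On non-uniqueness in Cauchy problem for an elliptic second order differential equation, {\it Bull. Acad. Polon. Sci.} {\bf 11} (1963), 95--100.
\bibitem{Poon} C.-C. Poon, Unique continuation for parabolic equations, {\it Comm. Partial Differential Equations} {\bf 21} (1996), 521--539.
\bibitem{TZ} S. Tang and X. Zhang, Null controllability for forward and backward stochastic parabolic equations, {\it SIAM J. Control Optim.} {\bf 48} (2009), 2191--2216.
\bibitem{W} T. Wolff, A property of measures in $\R^N$ and an application to unique continuation, {\it Geom. Funct. Anal.} {\bf 2} (1992), 225--284.
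\bibitem{Z} X. Zhang, Unique continuation for stochastic parabolic equations, {\it Differential Integral Equations} {\bf 21} (2008), 81--93.
\end{thebibliography}

\end{document}
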